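\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\HH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}

\title{Survival of subcritical branching processes in heavy-tailed random environment: several types and no moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z_n$ be a subcritical branching process with finitely many types in an i.i.d.\ environment. Suppose that the logarithm of the norm of the mean matrix has a tail of order $e^{-\rho x}b(x)$, with $\rho\in(0,1)$ and $b$ regularly varying, and that the drift $-a$ after the Cram\'er transform of order $\rho$ is still negative. Under a tail condition on $Z_1$ and a mild contraction condition we prove that
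\[
\PP(Z_n\neq0)\sim C\,b(an)\,\EE|\sigma_n|^{\rho},
\]
where $\sigma_n$ is the vector of survival probabilities given the environment. No $x\log x$ condition is assumed. This extends a theorem of Bansaye and Vatutin to several types and to offspring laws for which their formula fails. For one type we evaluate the resulting correction, which can change the power of $n$ or be stretched exponential. A Yaglom theorem holds under the same hypotheses.
\end{abstract}

\section{Introduction}

Fix a number $p\ge1$ of types. Let $\mathfrak e$ be a random $p$-tuple of probability laws on $\mathbb N_0^p$ with finite means, and let $\mathcal E=(\mathfrak e_1,\mathfrak e_2,\ldots)$ consist of independent copies of $\mathfrak e$. Given $\mathcal E$, individuals reproduce independently, and a type $i$ individual of generation $n-1$ uses the $i$th law of $\mathfrak e_n$. The vector $Z_n\in\mathbb N_0^p$ counts generation $n$. We write $\PP_z$ when $Z_0=z$.

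The coordinates of $x\in\mathbb R^p$ are $x(i)$, and $|x|=\max_i|x(i)|$, $\|x\|=\sum_i|x(i)|$. The unit vectors are $\e_i$, and $\one=(1,\ldots,1)$. A nonnegative matrix $G$ has operator norm $|G|=|G\one|$. Let $\xi_i$ have, given $\mathfrak e$, the $i$th law of $\mathfrak e$. Put
\[
M(i,j)=\EE[\xi_i(j)\mid\mathfrak e],\qquad X=\log|M|,\qquad G_n=M_n\cdots M_1,
\]
where $M_n$ is the mean matrix of $\mathfrak e_n$. Throughout, the process is positively regular in the annealed sense: for some $k_0\ge1$,
\begin{equation}\label{prim}
\PP(G_{k_0}(i,j)>0)>0\quad\text{for all }i,j.
\end{equation}
The matrices may have zero entries, rows or columns.

Subcritical processes are classified by means of the log-convex function
\[
\varphi(t)=\lim_{n\to\infty}\big(\EE|G_n|^t\big)^{1/n},
\]
which equals $\EE e^{tX}$ if $p=1$. In the three classical regimes, the minimum of $\varphi$ on $[0,1]$ is attained at $1$ or at a zero of $\varphi'$. They are treated in \cite{gkv,abkv} for one type and in \cite{vw,vd,pp} for several types. The one-type case in which $X$ has no exponential moments is studied in \cite{vz}.

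In the remaining regime $\varphi$ is still decreasing at the right end $\rho\in(0,1)$ of its domain. Bansaye and Vatutin \cite{bv} considered it for $p=1$, assuming that $X$ has density $l_0(x)x^{-\beta-1}e^{-\rho x}$ with $\beta>2$ and $l_0$ slowly varying. They also assumed an $x\log x$ condition, and convergence of the rescaled offspring law given $X=x$ as $x\to\infty$. Their main result is
\begin{equation}\label{BV}
\PP_1(Z_n>0)\sim C\varphi(\rho)^n\,l_0(n)\,n^{-\beta-1}.
\end{equation}
For the corresponding first passage problem see Denisov and Shneer \cite{ds}. Xu \cite{xu} studies exponential functionals of random walks with light or heavy tails; such functionals give the survival probability for geometric offspring laws.

These works rest on the fluctuation theory of a random walk. We know of no result in this regime for several types, or for the case where the $x\log x$ condition fails and the walk no longer determines the order of the survival probability. Both cases are treated here.

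\section{Main results}

Let $b(x)=l_0(x)x^{-\beta-1}$, where $l_0$ is slowly varying, $\beta\ge1$ and $\int^\infty xb(x)\,dx<\infty$.

\medskip\noindent\textbf{Hypothesis A.} For some $\rho\in(0,1)$,
\[
\PP(X>x)=O\big(e^{-\rho x}b(x)\big)\quad(x\to\infty),\qquad\text{and}\qquad\varphi'(\rho-)<0.
\]

We put $m=\varphi(\rho)\in(0,1)$ and $a=-\varphi'(\rho-)/m>0$. No density is required. The whole range of $\beta$ is covered: if $p=1$ and the tail has exactly the above order, then $\varphi'(\rho-)<0$ forces $\int^\infty xb(x)\,dx<\infty$.

\medskip\noindent\textbf{Hypothesis B.} For all $z\in\mathbb N_0^p$ and $x\in\mathbb R_+^p$ there is a finite limit
\[
\gamma(z,x)=\lim_{y\to\infty}\frac{\PP_z(\langle Z_1,x\rangle>e^y)}{e^{-\rho y}b(y)},
\]
and $\gamma$ is not identically zero.

\medskip
This involves only the annealed law of one generation. It follows from the hypotheses of \cite{bv}; see Example 1.

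\medskip\noindent\textbf{Hypothesis C.} Some matrix of rank one is a limit of matrices $G/|G|$ with $0\ne G\in\bigcup_n\operatorname{supp}G_n$.

\medskip
This is automatic for $p=1$. By the Perron--Frobenius theorem, it holds whenever some $G_n$ has all its entries positive with positive probability.

Define
\[
\sigma_n(i)=\PP_{\e_i}(Z_n\ne0\mid\mathcal E),\qquad w_n=m^{-n}\,\EE|\sigma_n|^\rho.
\]

\begin{theorem}\label{T1}
Assume Hypothesis A and let $z\ne0$.
\begin{itemize}
\item[(i)] Under Hypotheses B and C there is $C(z)\in(0,\infty)$ such that
\[
\PP_z(Z_n\ne0)\sim C(z)\,m^n\,b(an)\,w_n .
\]
For $p=1$ the constant is $C(z)=\Gamma(1-\rho)\sum_{j\ge0}m^{-j-1}\EE_z\gamma(Z_j,1)$.
\item[(ii)] Under Hypothesis B alone there is a continuous function $\Psi$ on $\mathbb R_+^p$, depending on $z$, homogeneous of degree $\rho$ and positive off the origin, such that
\[
\PP_z(Z_n\ne0)\sim b(an)\,\EE\Psi(\sigma_n).
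\]
\item[(iii)] In all cases $\PP_z(Z_n\ne0)=O(m^nb(n)w_n)$. This is the exact order if
\begin{equation}\label{low}
\liminf_{y\to\infty}\ \max_i\frac{\PP(\|\xi_i\|>e^y)}{e^{-\rho y}b(y)}>0.
\end{equation}
\end{itemize}
\end{theorem}

The second theorem describes the factor $w_n$. We use the convention $0\cdot\infty=0$. For $p=1$, let $f$ be the generating function of $\mathfrak e$ and put
\[
\varepsilon(y)=1-m^{-1}e^{\rho y}\,\EE\big[(1-f(1-e^{-y}))^\rho\big],\qquad y\ge0.
\]
This function decreases to zero.

\begin{theorem}\label{T2}
Under Hypothesis A the sequence $w_n$ is bounded and $\log w_n=o(n)$. It converges if Hypothesis C holds.
\begin{itemize}
\item[(i)] We have
\begin{align*}
\sum_{i,j}\EE\big[M(i,j)^{\rho-1}\xi_i(j)\log^+\|\xi_i\|\big]<\infty&\ \Longrightarrow\ \inf_n w_n>0,\\
\sum_{i,j}\EE\big[|M|^{\rho-1}\xi_i(j)\log^+\|\xi_i\|\big]=\infty&\ \Longrightarrow\ w_n\to0.
\end{align*}
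\item[(ii)] If $p=1$ and $w_n\to0$, then $\log w_n\sim-a^{-1}\int_0^{an}\varepsilon(y)\,dy$.
\item[(iii)] If $p=1$, $\beta>1$ and $\varepsilon(y)=O(1/y)$, then for some $c>0$
\[
w_n\sim c\exp\Big(-\frac1a\int_0^{an}\varepsilon(y)\,dy\Big).
\]
\end{itemize}
\end{theorem}

Part (i) is a necessary and sufficient condition when the ratios of the nonzero entries of $M$ are bounded. For other matrices we do not close the gap between the two conditions; Theorem \ref{T1} does not depend on them. In particular, for $p=1$ and under Hypotheses A and B, formula \eqref{BV} holds with $C>0$ if and only if
\begin{equation}\label{xlogx}
\EE\big[e^{(\rho-1)X}\xi_1\log^+\xi_1\big]<\infty.
\end{equation}

As for Galton--Watson processes \cite{hsv}, the Yaglom limit needs no such condition.

\begin{theorem}\label{T3}
Under Hypotheses A, B and C, the law of $Z_n$ under $\PP_z(\,\cdot\mid Z_n\neq0)$ converges to a probability law on $\mathbb N_0^p\setminus\{0\}$ which does not depend on $z\ne0$.
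\end{theorem}

The picture behind the proof comes from \cite{bv}: survival is due to one exceptionally good early generation. The method is different. We reverse time and tilt by the $\rho$th power of the quenched survival probability, instead of the quenched mean. This absorbs the unknown factor $w_n$. Under the new measure, minus the logarithm of the survival probability is a process $Y_k$ with dependent increments. Concavity shows that its drift is still almost $a$ and that its downward jumps are controlled by $b$. A supermartingale argument then gives the sharp bound of Lemma \ref{key}, which replaces fluctuation identities and local limit theorems. Supermartingales built from the tail were used for the maximum of a heavy-tailed walk in \cite{dw}.

\section{Examples}

In this section $X$ has density $e^{-\rho x}b(x)$ for large $x$, and $\varphi'(\rho-)<0$.

\medskip\noindent\emph{Example 1.} Suppose that, for each $z$, the law of $e^{-X}Z_1$ under $\PP_z(\,\cdot\mid X=t)$ converges as $t\to\infty$ to that of a vector $\Theta_z$, and that not all $\Theta_z$ vanish a.s. Here $X$ refers to the first environment. In the setting of \cite{bv} this holds, and $\Theta_z$ has Laplace transform $\EE[g(\lambda)^z]$, where $g$ is the random limit function of that paper.

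By Markov's inequality, the event $X\le y/2$ contributes $O(e^{-(1+\rho)y/2})$ to $\PP_z(\langle Z_1,x\rangle>e^y)$. On its complement put $X=y+v$. Dominated convergence, with a majorant $Ce^{-\rho v}\min(1,e^v)$, gives Hypothesis B with
\[
\gamma(z,x)=\int_{\mathbb R}e^{-\rho v}\,\PP(\langle\Theta_z,x\rangle>e^{-v})\,dv=\rho^{-1}\EE\langle\Theta_z,x\rangle^\rho.
\]

\medskip\noindent\emph{Example 2.} Let $p=1$ and $\beta>1$. Each individual draws an independent copy of a variable $\theta\ge0$ of mean one, and has a Poisson number of children with parameter $e^X\theta$. Example 1 applies. Suppose that $\EE[\theta;\theta>e^y]=c/y$ for large $y$. Then
\[
\lambda(y):=1-e^y\EE\big[1-\exp(-e^{-y}\theta)\big]=c/y+O(y^{-2}),
\]
and, for some $\eta>0$,
\[
\varepsilon(y)=m^{-1}\EE\big[e^{\rho X}\big(1-(1-\lambda(y-X))^\rho\big)\big]=\rho c/y+O(y^{-1-\eta}).
\]
Theorems \ref{T1} and \ref{T2} give
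\[
\PP_1(Z_n>0)\sim C\,m^n\,l_0(n)\,n^{-\beta-1-\rho c/a}.
\]
Thus every exponent larger than $\beta+1$ occurs with the same law of $X$. If instead $\EE[\theta;\theta>e^y]=cy^{-\alpha}$ for large $y$, with $0<\alpha<1$, then
\[
\log\big(m^{-n}\PP_1(Z_n>0)\big)\sim-\frac{\rho c}{a^\alpha(1-\alpha)}\,n^{1-\alpha}.
\]

\medskip\noindent\emph{Example 3.} The $x\log x$ condition is written in \cite{bv} as $\EE[e^{-X}\xi_1\log^+\xi_1]<\infty$. It has to be read under the transformed measure, where it is used, and it then becomes \eqref{xlogx}. Indeed, let $X$ be bounded below and $t=|X|^{\beta+1}$. Modify Example 2 so that, given $X$, the variable $\theta$ equals $(1+e^t)/2$ with probability $e^{-t}$, and $1/2$ otherwise. Example 1 applies with $\Theta_z=z/2$. For large $X$, the quantity $\EE[e^{-X}\xi_1\log^+\xi_1\mid X]$ has order $X^{\beta+1}$. So the untransformed condition holds, while \eqref{xlogx} and \eqref{BV} fail.

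\section{Preliminaries}

Hypothesis A is assumed from now on. By the smooth variation theorem \cite[Theorem 1.8.2]{bgt}, we may replace $b$ by an equivalent function which is positive, decreasing and $C^1$ on $[0,\infty)$, with $xb'(x)/b(x)\to-\beta-1$. The function $\bar b(x)=\int_x^\infty b$ is integrable, and $x^2b(x)\to0$. The letters $c,C$ denote positive constants which may change from line to line. Put $\mathbb S=\{x\in\mathbb R_+^p:|x|=1\}$ and $\mathcal F_k=\sigma(\mathfrak e_1,\ldots,\mathfrak e_k)$.

\subsection{Generating functions and mean matrices}

For $q\in[0,1]^p$ let
\[
g_z(q)=1-\prod_i(1-q(i))^{z(i)},\qquad F(q)(i)=\EE[g_{\xi_i}(q)\mid\mathfrak e].
\]
Let $F_k$ correspond to $\mathfrak e_k$, and put
\[
F_{k,0}=F_k\circ\cdots\circ F_1,\quad q_k=F_{k,0}(q),\quad Y(q)=-\log|q|\ge0,\quad Y_k=Y(q_k).
\]
By time reversal, $\sigma_n$ has the law of $F_{n,0}(\one)$.

The number $g_z(q)$ is the probability that a population $z$ contains a marked individual, when each type $i$ individual is marked independently with probability $q(i)$. It is continuous, nondecreasing and subadditive in $q$, and concave along rays. Now $F_{k,0}$ has the same form as $F$, with mean matrix $G_k$. So it has all these properties, and
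\begin{equation}\label{lin}
t^{-1}F_{k,0}(tq)\uparrow G_kq\quad\text{as }t\downarrow0,
\end{equation}
uniformly in $q$ by Dini's theorem. In particular $q_k\le G_kq$. These two vectors have the same zero coordinates. Since $q\ge|q|\e_j$ for some $j$, \eqref{prim} provides a constant $\delta\in(0,1)$ such that
\begin{equation}\label{star}
\PP\big(q_{k_0}\ge\delta|q|\e_i,\ |G_{k_0}|\le1/\delta\big)\ge\delta\quad\text{for all }q\text{ and }i.
\end{equation}

We also have
\begin{equation}\label{Gtail}
\PP(|G_k|\ge e^x)\le C_ke^{-\rho x}b(x),\qquad x\ge0.
\end{equation}
Indeed, let $U,U'\ge0$ be independent with tails of this order. Then $\PP(U+U'>x,\,U'\le x/2)\le Ce^{-\rho x}b(x/2)\EE e^{\rho U'}$ and $\PP(U>x/2,\,U'>x/2)\le Ce^{-\rho x}b(x/2)^2$. So \eqref{Gtail} follows by induction. In particular $\EE[|G_k|^\rho\log^+|G_k|]<\infty$.

Let $\HH$ be the space of continuous functions on $\mathbb R_+^p$ that are homogeneous of degree $\rho$, and let $K\phi(x)=m^{-1}\EE\phi(Mx)$. The next two lemmas adapt known facts to condition \eqref{prim}. The eigenfunction and the associated change of measure go back to Kesten \cite{kes}; see also \cite{bdgm}. For the use of irreducibility alone, compare \cite{fl}.

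\begin{lemma}\label{eig}
(i) There is a probability measure $\nu$ on $\mathbb S$ such that $r(x)=\int\langle v,x\rangle^\rho\nu(dv)$ satisfies $Kr=r$ and $c|x|^\rho\le r(x)\le C|x|^\rho$. In particular $\EE|G_k|^\rho\le Cm^k$.

(ii) For the norm $\|\phi\|_r=\sup_{\mathbb S}|\phi|/r$, the operator $K$ on $\HH$ has norm one and relatively compact orbits.

(iii) Under Hypothesis C, for each $\phi\in\HH$ there is a number $\pi(\phi)\ge\min_{\mathbb S}\phi/r$ such that $\|K^k\phi-\pi(\phi)r\|_r\to0$.
\end{lemma}

\begin{proof}
(i) For $\lambda>m$ we can write
\[
\sum_{k\ge0}\lambda^{-k}\EE\langle\one,G_kx\rangle^\rho=c_\lambda r_\lambda(x),\qquad r_\lambda(x)=\int\langle v,x\rangle^\rho\nu_\lambda(dv),
\]
with a probability measure $\nu_\lambda$ on $\mathbb S$. Submultiplicativity gives $\EE|G_k|^\rho\ge m^k$, so $c_\lambda\to\infty$ as $\lambda\downarrow m$. Also $\EE r_\lambda(Mx)=\lambda r_\lambda(x)-\lambda\|x\|^\rho/c_\lambda$. Any weak limit point $\nu$ therefore gives $Kr=r$. The function $r$ is nondecreasing and subadditive, and $r(\one)\ge1$. Hence $r(\e_i)>0$ for some $i$, and \eqref{star} gives $r=K^{k_0}r\ge c$ on $\mathbb S$.

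(ii) The norm is one because $K$ is positive and $Kr=r$. Suppose that $\phi\in\HH$ is Lipschitz on $\mathbb S$. Then $|\phi(x)-\phi(x')|\le C|x-x'|^\rho$ on $\mathbb R_+^p$. By (i), the functions $K^k\phi$ satisfy such a bound with a common constant, so the Arzel\`a--Ascoli theorem applies. These $\phi$ are dense in $\HH$.

(iii) The minima of $K^k\phi/r$ increase to some $c_-$, and the maxima decrease to some $c_+$. Let $\psi$ be a limit point of the orbit. For every $k\ge0$, the function $K^k\psi/r$ attains its minimum $c_-$ at some $x_k\in\mathbb S$. Since $\psi\ge c_-r$, it follows that $\psi(Gx_k)=c_-r(Gx_k)$ for all $G\in\operatorname{supp}G_k$.

Take $B_l\in\operatorname{supp}G_{n_l}$ with $B_l/|B_l|\to uv^{\mathsf T}$, where $u,v\ge0$ are nonzero. Along a subsequence, $x_{n_l+k_0}\to x\in\mathbb S$. By \eqref{prim} there is $D\in\operatorname{supp}G_{k_0}$ with $\langle v,Dx\rangle>0$. Taking $G=B_lD$ and passing to the limit, we get $\psi(u)=c_-r(u)$. In the same way $\psi(u)=c_+r(u)$, so $c_-=c_+$.
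\end{proof}

For $x\ne0$ let $\mathbf P_x$ have density $m^{-k}r(G_kx)/r(x)$ with respect to $\PP$ on $\mathcal F_k$. Given $\mathcal F_k$, the later environments have law $\mathbf P_{G_kx}$.

\begin{lemma}\label{lln}
As $k\to\infty$, $m^{-k}\EE\big[|G_k|^\rho(\log|G_k|+ak)^+\big]=o(k)$.
\end{lemma}

\begin{proof}
For $x\in\mathbb S$ put $S_k=\log|G_kx|$. For $0<s<\rho$,
\begin{equation}\label{cher}
\mathbf E_xe^{-sS_k}\le Cm^{-k}\EE|G_k|^{\rho-s},
\end{equation}
and the two sides are of the same order when $x=\one$. Given $\eta>0$, choose $s$ with $\varphi(\rho-s)<me^{s(a+\eta)}$. Since $(S_k+ak)^-\le\eta k+s^{-1}e^{-s(S_k+(a+\eta)k)}$, we obtain
\begin{equation}\label{minus}
\sup_{x\in\mathbb S}\mathbf E_x(S_k+ak)^-=o(k).
\end{equation}

Now fix $k$ and put $d_k=\inf_{\mathbb S}\mathbf E_xS_k$. Under the measures $\mathbf P_x$, the variable $S_k^-$ has uniformly exponential tails, and $S_k^+$ is uniformly integrable by \eqref{Gtail}. Hence $\sup_x\mathbf E_xe^{-sS_k}\le1-sd_k+o(s)$ as $s\downarrow0$. Iterating this bound by the Markov property, and using the case $x=\one$ of \eqref{cher}, we get
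\[
(\varphi(\rho-s)/m)^k\le1-sd_k+o(s).
\]
Thus $d_k\le-ak$. By \eqref{minus} there are $x_k\in\mathbb S$ with $\mathbf E_{x_k}(S_k+ak)^+=o(k)$.

Write $G_{k+k_0}=G'G_{k_0}$, where $G'$ is a copy of $G_k$ independent of $G_{k_0}$. Given $G'$, choose $i$ with $|G'\e_i|\ge|G'|/p$. By \eqref{star}, we have $|G_{k+k_0}x_{k+k_0}|\ge\delta|G'|/p$ with conditional probability at least $\delta$. Therefore
\[
m^{-k}\EE\big[|G_k|^\rho(\log|G_k|+ak-\log(p/\delta))^+\big]=o(k).
\]
It remains to use $\EE|G_k|^\rho\le Cm^k$.
\end{proof}

\subsection{Change of probability measure}

For functions on $[0,1]^p$ put $Tg(q)=m^{-1}\EE g(F(q))$, and let $h_n=T^nr$. Then
\begin{equation}\label{rep}
T^ng_z(q)=m^{-n}\EE_zg_{Z_n}(q),\quad T^ng_z(\one)=m^{-n}\PP_z(Z_n\ne0),\quad h_n(\one)\asymp w_n.
\end{equation}
By \eqref{lin} and dominated convergence, for fixed $k$ and $\phi\in\HH$,
\begin{equation}\label{TK}
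T^k\phi(q)=K^k\phi(q)+o(|q|^\rho),\qquad q\to0.
\end{equation}
Each $h_n$ is nondecreasing, subadditive and positive off the origin, and $t^{-\rho}h_n(tq)$ is nonincreasing in $t$. So $H_n(y)=e^{\rho y}h_n(e^{-y}\one)$ is nondecreasing in $y\ge0$.

\begin{lemma}\label{har}
For all $n\ge0$ and $q\ne0$,
\[
c|q|^\rho H_n(Y(q))\le h_{n+1}(q)\le h_n(q)\le|q|^\rho H_n(Y(q)).
\]
\end{lemma}

\begin{proof}
The second inequality follows from $Tr\le Kr=r$, and the third from monotonicity. By \eqref{star}, for every $i$,
\[
h_{n+1}(q)\ge h_{n+k_0}(q)\ge\delta h_n(\delta|q|\e_i)\ge\delta^{1+\rho}h_n(|q|\e_i).
\]
Sum over $i$ and use subadditivity.
\end{proof}

For $q\ne0$ define a probability measure on $\mathcal F_n$ by
\[
d\Q_{n,q}=\frac{r(q_n)}{m^nh_n(q)}\,d\PP .
\]
We write $\Q_{n,q}[\,\cdot\,]$ for its expectation, and $\Q_n=\Q_{n,\one}$. Its density on $\mathcal F_k$ is $m^{-k}h_{n-k}(q_k)/h_n(q)$. Given $\mathcal F_k$, the remaining environments have law $\Q_{n-k,q_k}$; we call this the Markov property. The variables $Y_0,\ldots,Y_n$ are finite $\Q_{n,q}$-a.s.

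\begin{lemma}\label{comp}
Uniformly in $n\ge k$ and $q\ne0$:

(i) $\Q_{n,q}[\chi(Y_k)]\le C\,\Q_{k,q}[\chi(Y_k)]$ for every nonincreasing $\chi\ge0$, with $C$ independent of $k$. If $p=1$, this holds with $C=1$ for every integrable nonincreasing $\chi$.

(ii) $\Q_{n,q}(x\le Y_0-Y_k\le x+1)\le C_kb(x)$ for $x\ge0$.
\end{lemma}

\begin{proof}
(i) On $\mathcal F_k$, the density of $\Q_{n,q}$ with respect to $\Q_{k,q}$ is proportional to $h_{n-k}(q_k)/r(q_k)$. By Lemma \ref{har}, this lies within constant factors of $H_{n-k}(Y_k)$, and it equals $H_{n-k}(Y_k)$ if $p=1$. A nondecreasing and a nonincreasing function of $Y_k$ have nonpositive covariance, which gives the claim.

(ii) On this event $|G_k|\ge e^x$, and Lemma \ref{har} gives
\[
h_{n-k}(q_k)\le e^{\rho(x+1)}|q|^\rho H_{n-k}(Y_0)\le C_ke^{\rho x}h_n(q).
\]
Now apply \eqref{Gtail}.
\end{proof}

\subsection{An estimate for one step}

\begin{lemma}\label{step}
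Let $\chi>0$ be decreasing and $C^1$ on $[0,\infty)$, with $u\chi'(u)/\chi(u)\to-\kappa<0$. Fix $C_1,D\ge0$ and real numbers $d<d'$. There are $u_0$ and $C$ with the following property. Let $A,y\ge0$ and $u=A+y\ge u_0$. Let $\Delta\ge-y$ be a random variable with
\[
\mathsf E\min(\Delta,D)\ge d',\qquad\mathsf P(x\le-\Delta\le x+1)\le C_1b(x)\quad(x\ge0).
\]
Then
\[
\mathsf E\chi(u+\Delta)\le\chi(u+d)+Cb(u)\int_A^u\chi(v)\,dv.
\]
\end{lemma}

\begin{proof}
On $\{\Delta<-u/2\}$ we have $A\le u+\Delta<u/2$. Split this range into unit intervals. Each has probability at most $C_1b(u/2-1)\le Cb(u)$, so this event contributes at most the last term.

Fix a large $D'$. On $\{-u/2\le\Delta<-D'\}$ we have $\chi(u+\Delta)\le\chi(u)(1+C|\Delta|/u)$, with $C$ independent of $D'$. On $\{\Delta\ge-D'\}$ we have, uniformly as $u\to\infty$,
\[
\chi(u+\Delta)\le\chi(u)\Big(1-\frac{\kappa\min(\Delta,D)+o(1)}u\Big).
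\]
Consequently
\[
\mathsf E[\chi(u+\Delta);\Delta\ge-u/2]\le\chi(u)\Big(1-\frac{\kappa d'-C\,\mathsf E[|\Delta|;\Delta<-D']+o(1)}u\Big).
\]
Since $\int xb(x)\,dx<\infty$, we can choose $D'$, independently of $\Delta$, so that $C\,\mathsf E[|\Delta|;\Delta<-D']\le\kappa(d'-d)/2$. For large $u$ the right side is then at most $\chi(u+d)=\chi(u)(1-(\kappa d+o(1))/u)$.
\end{proof}

\section{Proofs of the main estimates}

\subsection{Drift of $Y$}

\begin{lemma}\label{drift}
For every $a'\in(0,a)$ there is $L$ such that, for all multiples $k$ of $L$, all $n\ge k$ and all $q\ne0$,
\[
\Q_{n,q}[\min(Y_k-Y_0,ak)]\ge a'k.
\]
\end{lemma}

\begin{proof}
Fix $a''\in(a',a)$. By Lemma \ref{comp}(i) and $q_l\le G_lq$, for $n\ge l$,
\[
\Q_{n,q}[(al+Y_0-Y_l)^+]\le C\,\frac{r(q)}{h_l(q)}\,m^{-l}\EE\big[|G_l|^\rho(al+\log|G_l|)^+\big].
\]
By \eqref{TK}, $r(q)/h_l(q)\to1$ as $q\to0$. Lemma \ref{lln} thus provides $l$, and then $y_0$, such that
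\begin{equation}\label{high}
\Q_{n,q}[\min(Y_l-Y_0,al)]\ge a''l\qquad\text{if }Y_0\ge y_0.
\end{equation}
Call $i\le n/l$ a visit if $Y_{il}<y_0$. We show that the expected number of visits is bounded, uniformly in $n$ and $q$.

Apply Lemma \ref{step} with $\chi(u)=(1+u)^{-1/2}$, $A=0$ and $d=a''l/2$. Its assumptions hold by \eqref{high} and Lemma \ref{comp}(ii). Since $b(u)u^{1/2}=o(u^{-3/2})$, we may enlarge $y_0$ so that $\chi(Y_{il})$, stopped at the first visit, is a supermartingale. Choose $y_1$ with $\chi(y_1)=\chi(y_0)/2$. From a level at least $y_1$, the probability of any visit is at most $1/2$.

By Lemma \ref{lln}, $m^{-k}\EE[|G_k|^\rho;|G_k|>e^{-y_1}]\to0$, whereas $m^{-k}\EE r(G_k\e_j)=r(\e_j)>0$. So there is a multiple $k$ of $l$ for which all the events
\[
B_j=\{G_k\e_j\ne0,\ |G_k|\le e^{-y_1}\},\qquad1\le j\le p,
\]
have positive probability. Let $n\ge k$ and choose $j$ with $q\ge|q|\e_j$. On $B_j$ we have $Y_k\ge Y_0+y_1$ and $q_k\ge|q|F_{k,0}(\e_j)\ne0$. By Lemma \ref{har}, on $B_j$,
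\[
h_{n-k}(q_k)\ge c|q_k|^\rho H_{n-k}(Y_0)\ge c|F_{k,0}(\e_j)|^\rho h_n(q).
\]
Hence $\Q_{n,q}(Y_k\ge y_1)\ge c$. So after each visit, with conditional probability at least $c/2$, no visit occurs $k$ or more generations later. This bounds the expected number of visits.

At a visit $i$ we have $Y_{(i+1)l}-Y_{il}\ge-y_0$. At other times \eqref{high} applies. Therefore, for $n\ge Nl$,
\[
\Q_{n,q}[\min(Y_{Nl}-Y_0,aNl)]\ge\sum_{i<N}\Q_{n,q}[\min(Y_{(i+1)l}-Y_{il},al)]\ge a''Nl-C.
\]
This exceeds $a'Nl$ for all large $N$.
\end{proof}

\subsection{Fluctuations of $Y$}

The next lemma is the central estimate. It matters that both $1+\eta$ and $a'/a$ can be taken close to one.

\begin{lemma}\label{key}
For $a'\in(0,a)$ and $\eta>0$ there is $A_0$ such that, for all $A\ge A_0$, $n\ge0$ and $q\ne0$,
\[
\Q_{n,q}[b(A+Y_n)]\le(1+\eta)\,b(A+Y_0+a'n).
\]
\end{lemma}

\begin{proof}
Take $L$ from Lemma \ref{drift} for some $a''\in(a',a)$, and let
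\[
R_n=\sup_{q\ne0}\frac{\Q_{n,q}[b(A+Y_n)]}{b(A+Y_0+a'n)}.
\]
We use Lemma \ref{step} with $\chi=b$. Its jump condition is Lemma \ref{comp}(ii). For $n<L$, take $D=0$ and sufficiently negative constants $d<d'$. This gives $R_n\le1+o(1)$ as $A\to\infty$.

For $n\ge L$ put $A'=A+a'(n-L)$. Use the Markov property at time $L$, and then Lemma \ref{step} with $A'$ in place of $A$, $D=aL$, $d=a'L$ and $d'=a''L$. For large $A$,
\begin{align*}
\Q_{n,q}[b(A+Y_n)]&\le R_{n-L}\,\Q_{n,q}[b(A'+Y_L)]\\
&\le R_{n-L}\big(b(A'+Y_0+a'L)+Cb(A'+Y_0)\bar b(A')\big).
\end{align*}
Thus $R_n\le R_{n-L}(1+C\bar b(A+a'(n-L)))$. Since $\bar b$ is integrable, the product of these factors tends to one as $A\to\infty$, uniformly in $n$.
\end{proof}

\begin{corollary}\label{cor}
For all $n$ and $q\ne0$,
\begin{equation}\label{bound}
\Q_{n,q}[b(Y_n)]\le Cb(Y_0+n).
\end{equation}
For fixed $q\ne0$ we have $h_{n+1}(q)\sim h_n(q)$, $Y_n/n\to a$ in $\Q_{n,q}$-probability, and
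\begin{equation}\label{L1}
\lim_{A\to\infty}\limsup_{n\to\infty}\Q_{n,q}\Big[\Big|\frac{b(A+Y_n)}{b(an)}-1\Big|\Big]=0.
\end{equation}
\end{corollary}

\begin{proof}
Fixing $A$ in Lemma \ref{key} gives \eqref{bound}. Hence $Y_n\to\infty$ in probability, and by \eqref{TK}
\[
h_{n+1}(q)/h_n(q)=\Q_{n,q}[h_1(q_n)/r(q_n)]\to1.
\]
In particular $h_n(q)=e^{-o(n)}$. For $0<s<\rho$,
\[
\Q_{n,q}[e^{sY_n}]\le Cm^{-n}\EE|G_n|^{\rho-s}/h_n(q).
\]
Choosing $s$ as after \eqref{cher}, we get $\Q_{n,q}(Y_n>(a+\eta)n)\to0$ for every $\eta>0$.

So $V=b(A+Y_n)/b(an)$ satisfies $\Q_{n,q}[(1-V)^+]\to0$. Lemma \ref{key} gives $\limsup_n\Q_{n,q}[V]\le(1+\eta)(a/a')^{\beta+1}$ for large $A$. Since $|V-1|=V-1+2(1-V)^+$, relation \eqref{L1} follows. Finally, on $\{Y_n\le a'n\}$ we have $V\ge(a/a')^{\beta+1}-o(1)$. By \eqref{L1}, the probability of this event tends to zero for every $a'\in(0,a)$.
\end{proof}

\begin{corollary}\label{occ}
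Let $\chi$ be continuous and nonincreasing on $[0,\infty)$, with limit zero. Then
\[
\sum_{k<n}\Q_k[\chi(Y_k)]=\frac{1+o(1)}a\int_0^{an}\chi(y)\,dy+O(1).
\]
\end{corollary}

\begin{proof}
Put $N_n(y)=\sum_{k<n}\Q_k(Y_k\le y)$. As $k\to\infty$, the $k$th term tends to one uniformly in $y\ge(a+\eta)k$, and to zero uniformly in $y\le(a-\eta)k$. By \eqref{bound},
\begin{equation}\label{markov}
\Q_k(Y_k\le y)\le Cb(k)/b(y).
\end{equation}
So for fixed $R$ and large $y$, the terms with $k>Ry$ add up to at most $CR^{-\beta}y$. It follows that, for every $\eta>0$,
\[
|N_n(y)-\min(n,y/a)|\le\eta\min(n,y/a)+C_\eta\quad\text{for all }n,y.
\]
Integrate this against the finite measure $-d\chi(y)$.
\end{proof}

\subsection{Tail of a fixed generation}

Fix $z\ne0$. Constants may now depend on $z$. Since $\rho<1$, we have $g_z(q)\le\|z\||q|\le Cr(q)b(Y(q))$. By \eqref{bound},
\begin{equation}\label{up}
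T^ng_z(q)\le Ch_n(q)b(Y(q)+n)\le Cr(q)b(Y(q)+n).
\end{equation}
For integers $N\ge1$ we have $\int_0^\infty(1-(1-e^{-y})^N)e^{\rho y}dy\ge cN^\rho$. Taking $q=e^{-y}\one$ in \eqref{up} and using \eqref{rep}, we obtain
\begin{equation}\label{sum}
\sum_{n\ge0}m^{-n}\EE_z\|Z_n\|^\rho\le C\sum_{n\ge0}\bar b(n)<\infty.
\end{equation}

The next lemma is a version of the usual computation for convolution equivalent tails \cite{cnw}.

\begin{lemma}\label{fixed}
Under Hypothesis B, the functions
\[
\psi_J(x)=\Gamma(1-\rho)\,m^{-J-1}\EE_z\gamma(Z_J,x)
\]
belong to $\HH$, and $\sum_J\|\psi_J\|_r<\infty$. Let $\Psi_0=0$ and $\Psi_{J+1}=K\Psi_J+\psi_J$. Then for each $J$,
\begin{equation}\label{tailJ}
T^Jg_z(q)=b(Y(q))\big(\Psi_J(q)+o(|q|^\rho)\big),\qquad q\to0.
\end{equation}
\end{lemma}

\begin{proof}
Write $q=e^{-y}x$ with $x\in\mathbb S$. For any $z'$, Hypothesis B and Potter's bounds give
\begin{align*}
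\EE_{z'}\big[1-e^{-\langle Z_1,q\rangle}\big]&=\int_0^\infty e^{-v}\,\PP_{z'}(\langle Z_1,x\rangle>ve^y)\,dv\\
&=\big(\Gamma(1-\rho)\gamma(z',x)+o(1)\big)e^{-\rho y}b(y).
\end{align*}
The variable $g_{Z_1}(q)$ lies between $1-e^{-\langle Z_1,q\rangle}$ and $1-e^{-\langle Z_1,q\rangle/(1-|q|)}$. Hence
\begin{equation}\label{B2}
\frac{\EE g_{z'}(F(e^{-y}x))}{e^{-\rho y}b(y)}\longrightarrow\Gamma(1-\rho)\gamma(z',x),\qquad y\to\infty.
\end{equation}
By subadditivity and \eqref{up}, the left side is $\rho$-H\"older in $x$, uniformly in $y$. So the convergence is uniform on $\mathbb S$, and $\gamma(z',\cdot)\in\HH$.

We have $g_{z'}(F(q))\le\min(1,\|z'\|e^{X-y})$. Therefore, for $y\ge2$,
\begin{align}
\EE[g_{z'}(F(q));X\le y/2]&\le C\|z'\|e^{-(1+\rho)y/2},\label{small}\\
\EE[g_{z'}(F(q));X>y/2]&\le Cb(y)\sum_{i\in\mathbb Z}e^{-\rho i}\min(1,\|z'\|e^{i-y})\notag\\
&\le C\|z'\|^\rho e^{-\rho y}b(y),\label{big}
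\end{align}
with $C$ independent of $z'$. Thus $\gamma(z',x)\le C\|z'\|^\rho$ on $\mathbb S$, and \eqref{sum} gives the claims about $\psi_J$.

We prove \eqref{tailJ} by induction. It is clear for $J=0$. Let $y\to\infty$ and $x\to x_0$ along a sequence, and split
\[
T^{J+1}g_z(q)=m^{-1}\EE\big[(T^Jg_z)(F(q))\big]
\]
according to whether $X\le y/2$. Divide both parts by $e^{-\rho y}b(y)$.

On $\{X\le y/2\}$ we have $Y(F(q))\ge y/2$. By \eqref{up}, the normalized integrand is at most $C|e^yF(q)|^\rho\le C|M|^\rho$. It tends to $\Psi_J(Mx_0)$: by \eqref{lin} and the induction hypothesis if $Mx_0\ne0$, and by the bound just stated otherwise. So the first part tends to $K\Psi_J(x_0)$.

By \eqref{rep}, the second part is
\[
m^{-J-1}\sum_{z'}\PP_z(Z_J=z')\,\frac{\EE[g_{z'}(F(q));X>y/2]}{e^{-\rho y}b(y)}.
\]
Each term converges by \eqref{B2} and \eqref{small}. The sum is dominated by \eqref{big} and \eqref{sum}, so it tends to $\psi_J(x_0)$.
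\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Part (iii).} The upper bound is \eqref{up} at $q=\one$. Assume \eqref{low} and let $t=|q|$ be small. Then $Tg_{\e_j}(t\one)\ge ct^\rho b(Y(q))$ for some $j$. By subadditivity, $Tg_{\e_j}(t\e_i)$ obeys a bound of the same form for some $i$. By \eqref{prim} and \eqref{rep}, $T^{k_0}g_z\ge cg_{\e_j}$ for every $j$. With $J_0=2k_0+1$, relation \eqref{star} and concavity along rays now give
\begin{equation}\label{lower}
T^{J_0}g_z(q)\ge c\,Tg_{\e_j}(\delta t\e_i)\ge c\,r(q)b(Y(q))\quad\text{for all small }q.
\end{equation}
Apply $T^n$ at the point $\one$. Since $Y_n/n\to a$ in $\Q_n$-probability, we get $T^{n+J_0}g_z(\one)\ge ch_n(\one)b(n)$ for large $n$. This is the lower bound.

\smallskip
\emph{Part (ii).} We first construct $\Psi$. Hypothesis B implies \eqref{low}, by a union bound over the ancestors. So $\Psi_{J_0}\ge cr$ by \eqref{lower}, and then $\Psi_J\ge cr$ for all $J\ge J_0$, with the same $c$. For $J\ge i$,
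\[
\|\Psi_J-K^{J-i}\Psi_i\|_r\le\sum_{j\ge i}\|\psi_j\|_r .
\]
By Lemma \ref{eig}(ii), the sequence $(\Psi_J)$ is therefore relatively compact. Let $\Lambda$ be the compact set of its limit points. Since $\Psi_{J+1}-K\Psi_J\to0$, we have $K\Lambda=\Lambda$. Choose $\phi_J\in\Lambda$ with
\[
\|K^J\phi_J-\Psi_J\|_r=\operatorname{dist}(\Psi_J,\Lambda)\to0,
\]
and let $\Psi$ be a limit point of $(\phi_J)$. Then $\Psi\ge cr$ and, as $K$ has norm one,
\begin{equation}\label{phase}
\liminf_{J\to\infty}\|K^J\Psi-\Psi_J\|_r=0.
\end{equation}

Define $\theta_J$ by $T^Jg_z(q)=r(q)b(J+Y(q))\theta_J(q)$. By \eqref{up}, $0\le\theta_J\le C$ with $C$ independent of $J$. By Lemma \ref{fixed}, $\theta_J-\Psi_J/r$ tends to zero at the origin. Now fix $q\ne0$. We have
\[
\frac{T^{n+J}g_z(q)}{h_n(q)b(an)}=\Q_{n,q}\Big[\frac{b(J+Y_n)}{b(an)}\,\theta_J(q_n)\Big]=\Q_{n,q}\Big[\frac{\Psi_J(q_n)}{r(q_n)}\Big]+\epsilon_{J,n},
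\]
where $\lim_J\limsup_n|\epsilon_{J,n}|=0$ by \eqref{L1}. On the other hand, \eqref{TK} gives, for $\phi\in\HH$ and fixed $J$,
\begin{equation}\label{shift}
\frac{T^{n+J}\phi(q)}{h_n(q)}=\Q_{n,q}\Big[\frac{K^J\phi(q_n)}{r(q_n)}\Big]+o(1).
\end{equation}
Take $\phi=\Psi$ and subtract. Since $h_{n+J}(q)\sim h_n(q)$ and $b(a(n+J))\sim b(an)$,
\[
\limsup_{n\to\infty}\frac{|T^ng_z(q)-b(an)T^n\Psi(q)|}{b(an)h_n(q)}\le\limsup_{n\to\infty}|\epsilon_{J,n}|+\|K^J\Psi-\Psi_J\|_r .
\]
By \eqref{phase} the left side is zero. As $T^n\Psi\ge ch_n$, we conclude that
\[
T^ng_z(q)\sim b(an)\,T^n\Psi(q).
\]
The case $q=\one$ is part (ii).

\smallskip
\emph{Part (i).} Under Hypothesis C, \eqref{shift} and Lemma \ref{eig}(iii) give $T^n\phi(q)/h_n(q)\to\pi(\phi)$ for all $\phi\in\HH$. Hence
\begin{equation}\label{final}
T^ng_z(q)\sim\pi(\Psi)\,b(an)h_n(q),\qquad w_n\sim\pi(|\cdot|^\rho)\,h_n(\one),
\end{equation}
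and both constants are positive. This proves the equivalence in (i). If $p=1$, then $r(x)=x^\rho$ and $K$ is the identity on $\HH$. So $\Psi=\sum_J\psi_J$, which gives the value of $C(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The sequence $h_n(\one)$ is nonincreasing. The opening statements thus follow from \eqref{rep}, Corollary \ref{cor} and the second relation in \eqref{final}, whose proof did not use Hypothesis B.

\smallskip
\emph{Part (i).} For $N\ge1$ and $0<t\le1$ let
\[
\ell(N,t)=1-\frac{1-(1-t)^N}{Nt}=\frac1N\sum_{k=0}^{N-1}\big(1-(1-t)^k\big),
\]
and let $\ell(0,t)=0$. This is nondecreasing in $t$, and
\begin{equation}\label{harm}
\int_0^\infty\ell(N,e^{-y})\,dy=\sum_{k=2}^N\frac1k\asymp\log N.
\end{equation}
For every $z$ and $j$,
\[
z(j)q(j)\,\ell(z(j),q(j))\le\langle z,q\rangle-g_z(q)\le\langle z,q\rangle\,\ell(\|z\|,|q|).
\]
The left inequality holds because the middle term is nondecreasing in $q$. The right one follows from the inequality of arithmetic and geometric means. Put
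\[
d(q)=r(q)-h_1(q)=m^{-1}\EE\int\big(\langle v,Mq\rangle^\rho-\langle v,F(q)\rangle^\rho\big)\nu(dv).
\]
For $0\le B\le A$ we have $\rho A^{\rho-1}B\le A^\rho-(A-B)^\rho\le A^{\rho-1}B$. We apply this with $A=\langle v,Mq\rangle$, which lies between $v(i)M(i,j)q(j)$ and $p|M||q|$. Note that $\int v(i)\nu(dv)>0$, because $r(\e_i)>0$. For all $i,j$ we obtain
\begin{equation}\label{dd}
c|q|^{\rho-1}q(j)\,\chi_{ij}(-\log q(j))\le d(q)\le Cr(q)\chi(Y(q)),
\end{equation}
where
\begin{align*}
\chi_{ij}(y)&=\EE\big[|M|^{\rho-1}\xi_i(j)\,\ell(\xi_i(j),e^{-y})\big],\\
\chi(y)&=\sum_{i,j}\EE\big[M(i,j)^{\rho-1}\xi_i(j)\,\ell(\|\xi_i\|,e^{-y})\big].
\end{align*}
These functions are continuous and decrease to zero, since $\EE|M|^\rho<\infty$.

Under the first condition in (i), $\chi$ is integrable by \eqref{harm}. Then
\[
1-h_{n+1}(\one)/h_n(\one)=\Q_n[d(q_n)/r(q_n)]\le C\Q_n[\chi(Y_n)]
\]
is summable by Corollary \ref{occ}. Hence $\inf_nh_n(\one)>0$.

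Conversely, \eqref{star} and \eqref{dd} give $T^{k_0}d(q)\ge cr(q)\chi_{ij}(Y(q)+\log(1/\delta))$. Therefore
\[
h_{n+k_0}(\one)-h_{n+k_0+1}(\one)\ge c\,h_n(\one)\,\Q_n[\chi_{ij}(Y_n+\log(1/\delta))].
\]
The left side is summable. If $\inf_nh_n(\one)>0$, Corollary \ref{occ} shows that every $\chi_{ij}$ is integrable. By \eqref{harm} and the inequality $\|z\|\log^+\|z\|\le C\sum_jz(j)(1+\log^+z(j))$, the second sum in (i) is then finite.

\smallskip
\emph{Part (ii).} For $p=1$ we have $w_n=h_n(1)$ and $d(q)/r(q)=\varepsilon(Y(q))$. So
\begin{equation}\label{prod}
w_n=\prod_{k<n}\big(1-\Q_k[\varepsilon(Y_k)]\big).
\end{equation}
The factors are positive and tend to one, and Corollary \ref{occ} gives the claim.

\smallskip
\emph{Part (iii).} Potter's bounds give $(1+k)/(1+y)\le C(1+b(y)/b(k))$. Hence $\Q_k[\varepsilon(Y_k)]\le C/(1+k)$ by \eqref{bound}, and $w_n\ge cn^{-C}$. By \eqref{prod} and the monotonicity of $\varepsilon$, it suffices to prove
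\begin{equation}\label{goal}
\sum_k\big|\Q_k[\varepsilon(Y_k)]-\varepsilon(ak)\big|<\infty.
\end{equation}

The measure $\mathbf P=\mathbf P_1$ is the Cram\'er transform. Under it $X$ has mean $-a$, and $X^-$ has an exponential moment. The variable $U=(F(q)/(e^Xq))^\rho\in[0,1]$ satisfies $\mathbf EU=1-\varepsilon(Y_0)\ge c$. By Lemma \ref{comp}(i) and the Cauchy--Schwarz inequality, for $n\ge1$,
\begin{align*}
\Q_{n,q}[Y_1-Y_0]&\ge\Q_{1,q}[Y_1-Y_0]\ge\frac{\mathbf E[-XU]}{\mathbf EU}\\
&=a+\frac{\mathbf E[(X+a)(1-U)]}{\mathbf EU}\ge a-C\varepsilon(Y_0)^{1/2}.
\end{align*}
Sum over the $n$ steps and use $\Q_n[\varepsilon(Y_k)^{1/2}]\le\Q_k[\varepsilon(Y_k)]^{1/2}$. This gives $\Q_n[Y_n]\ge an-C\sqrt n$.

Choose $\alpha\in(1,\min(\beta,2))$. Then $\mathbf E|X|^\alpha<\infty$, so $\mathbf Ee^{-s(X+a)}\le e^{Cs^\alpha}$ for small $s>0$. With $s=n^{-1/\alpha}$ and $n$ large,
\[
\Q_n[e^{s(Y_n-an)}]\le w_n^{-1}\big(\mathbf Ee^{-s(X+a)}\big)^n\le Cn^C.
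\]
Jensen's inequality gives $\Q_n[(Y_n-an)^+]\le Cn^{1/\alpha}\log n$. Together with the bound on the mean, this yields $\Q_n[|Y_n-an|]\le Cn^{1-\eta}$ for some $\eta\in(0,1)$.

Use this with Markov's inequality for $k\le y^{1+\eta}$, and use \eqref{markov} for larger $k$. For large $y$,
\[
\sum_k\big|\Q_k(Y_k\le y)-1_{\{ak\le y\}}\big|\le Cy^{1-\eta^2}\log y+C\,\frac{\bar b(y^{1+\eta})}{b(y)}\le Cy^{1-\eta^2/2}.
\]
The sum is bounded for bounded $y$. Since $\varepsilon(y)=O(1/y)$, it is integrable against $-d\varepsilon(y)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{rep} and \eqref{final}, for $q\ne0$,
\[
\EE_z[g_{Z_n}(q)\mid Z_n\ne0]\sim u_n(q):=h_n(q)/h_n(\one).
\]
By the continuity theorem for generating functions, it suffices to show that $u_n$ converges to a continuous function.

\smallskip
\emph{Step 1: compactness.} Take $L$ from Lemma \ref{drift} with $a'=3a/4$. For multiples $k$ of $L$ we then have $\Q_{k,q}(Y_k-Y_0\ge ak/2)\ge1/2$. For $q=e^{-y}\one$, Lemma \ref{har} gives
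\[
H_n(y)\ge e^{\rho y}h_{n+k}(q)\ge ce^{\rho y}h_k(q)\,\Q_{k,q}[H_n(Y_k)]\ge c\,h_k(\one)H_n(y+ak/2).
\]
As $h_k(\one)=e^{-o(k)}$, it follows that
\begin{equation}\label{hold}
h_n(tq)\le Ct^{\rho/2}h_n(q)\quad\text{for all }n,\ q\text{ and }t\in(0,1].
\end{equation}
By subadditivity, the $u_n$ are equicontinuous. Let $u$ be the limit of a subsequence $u_{n_i}$. By Corollary \ref{cor}, $u_{n_i+k}\to u$ for every integer $k$. Hence $Tu=u$. The function $u$ is nondecreasing and subadditive, and satisfies \eqref{hold}. Moreover $t^{-\rho}u(tq)$ is nonincreasing in $t$, and $u(q)\asymp u(|q|\one)>0$ for $q\ne0$.

\smallskip
\emph{Step 2: behaviour at the origin.} We claim that, locally uniformly in $x\in\mathbb R_+^p$,
\begin{equation}\label{rv}
u(tx)/u(t\one)\to r(x)/r(\one),\qquad t\downarrow0.
\end{equation}
The functions on the left are equicontinuous and bounded by $\max(1,|x|^\rho)$. By \eqref{lin}, any limit point $v$ satisfies $\EE v(Mx)=mv(x)$. Equivalently,
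\begin{equation}\label{vr}
(v/r)(x)=\mathbf E_x[(v/r)(G_kx)],\qquad k\ge1.
\end{equation}
By Lemma \ref{lln}, $G_kx\to0$ in $\mathbf P_x$-probability. Also $(v/r)(x)\asymp|x|^{-\rho}v(|x|\one)$, and the right side increases as $|x|\downarrow0$. So \eqref{vr} forces $v/r$ to be bounded.

The increasing limit $v_0(x)=\lim_{t\downarrow0}t^{-\rho}v(tx)$ is therefore finite. It is homogeneous, nondecreasing and subadditive, so it lies in $\HH$. The convergence is uniform on $\mathbb S$ by Dini's theorem, and $Kv_0=v_0$ by monotone convergence. By Lemma \ref{eig}(iii), $v_0$ is a multiple of $r$. Thus $v/r$ has a limit at the origin, and by \eqref{vr} it is constant. This proves \eqref{rv}.

\smallskip
\emph{Step 3: uniqueness.} Let $\Q^u_q$ have density $m^{-k}u(q_k)/u(q)$ on $\mathcal F_k$. By Scheff\'e's lemma it is, on each $\mathcal F_k$, the limit of $\Q_{n_i,q}$. Hence, by Lemma \ref{drift} and \eqref{hold},
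\[
\Q^u_q[\min(Y_L-Y_0,aL)]\ge3aL/4,\qquad\Q_q^u(Y_L-Y_0>x)\le Ce^{-\rho x/2}.
\]
Let $y>Y_0$, and let $\tau$ be the first multiple of $L$ with $Y_\tau\ge y$. The first inequality and optional stopping give $\Q^u_q[\tau]\le C(1+y-Y_0)$. By the strong Markov property, the expected number of multiples $k<\tau$ of $L$ with $Y_k\in[y-j-1,y-j)$ is at most $C(j+1)$. The second inequality then gives
\begin{equation}\label{over}
\Q^u_q(Y_\tau>y+D)\le C\sum_{j\ge0}(j+1)e^{-\rho(j+D)/2}\le Ce^{-\rho D/2}.
\end{equation}

Let $u'$ be another limit point of $(u_n)$, and put $\omega=u'/u$. Then $\omega(q_k)$ is a positive $\Q^u_q$-martingale, so $\omega(q)\ge\Q^u_q[\omega(q_\tau)]$. Relation \eqref{rv} holds for both $u$ and $u'$. So, for fixed $D$ and $y\to\infty$, we have $\omega(q_\tau)/\omega(e^{-y}\one)\to1$ uniformly on $\{Y_\tau\le y+D\}$. With \eqref{over} this gives
\[
\liminf_{y\to\infty}\omega(q)/\omega(e^{-y}\one)\ge1.
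\]
Exchanging $u$ and $u'$ shows that the ratio tends to one, for every $q\ne0$. Hence $\omega$ is constant, and $\omega(\one)=1$. So $u=u'$, and $u_n$ converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abkv} \textsc{Afanasyev V.I., B\"oinghoff C., Kersting G., and Vatutin V.A.} (2012). Limit theorems for weakly subcritical branching processes in random environment. \textsl{J. Theoret. Probab.} \textbf{25}, 703--732.

\bibitem{bv} \textsc{Bansaye V., and Vatutin V.} (2013). On the survival of a class of subcritical branching processes in random environment. arXiv:1307.3963.

\bibitem{bgt} \textsc{Bingham N.H., Goldie C.M., and Teugels J.L.} (1987). \textsl{Regular Variation}. Cambridge University Press.

\bibitem{bdgm} \textsc{Buraczewski D., Damek E., Guivarc'h Y., and Mentemeier S.} (2014). On multidimensional Mandelbrot cascades. \textsl{J. Difference Equ. Appl.} \textbf{20}, 1523--1567.

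\bibitem{cnw} \textsc{Chover J., Ney P., and Wainger S.} (1973). Functions of probability measures. \textsl{J. Analyse Math.} \textbf{26}, 255--302.

\bibitem{ds} \textsc{Denisov D., and Shneer V.} (2007). Asymptotics for first-passage times of L\'evy processes and random walks. arXiv:0712.0728.

\bibitem{dw} \textsc{Denisov D., and Wachtel V.} (2012). Martingale approach to subexponential asymptotics for random walks. \textsl{Electron. Commun. Probab.} \textbf{17}.

\bibitem{fl} \textsc{Feng D.-J., and Lau K.-S.} (2002). The pressure function for products of non-negative matrices. \textsl{Math. Res. Lett.} \textbf{9}, 363--378.

\bibitem{gkv} \textsc{Geiger J., Kersting G., and Vatutin V.A.} (2003). Limit theorems for subcritical branching processes in random environment. \textsl{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 593--620.

\bibitem{hsv} \textsc{Heathcote C.R., Seneta E., and Vere-Jones D.} (1967). A refinement of two theorems in the theory of branching processes. \textsl{Theory Probab. Appl.} \textbf{12}, 297--301.

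\bibitem{kes} \textsc{Kesten H.} (1973). Random difference equations and renewal theory for products of random matrices. \textsl{Acta Math.} \textbf{131}, 207--248.

\bibitem{pp} \textsc{Peign\'e M., and Pham C.} (2023). The survival probability of a weakly subcritical multitype branching process in iid random environment. arXiv:2301.06932.

\bibitem{vd} \textsc{Vatutin V., and Dyakonova E.} (2019). Survival probability for a class of multitype subcritical branching processes in random environment. arXiv:1903.12491.

\bibitem{vw} \textsc{Vatutin V., and Wachtel V.} (2017). Subcritical multitype branching process in random environment. arXiv:1711.07453.

\bibitem{vz} \textsc{Vatutin V., and Zheng X.} (2012). Subcritical branching processes in random environment without Cramer condition. \textsl{Stochastic Process. Appl.} \textbf{122}, 2594--2609.

\bibitem{xu} \textsc{Xu W.} (2023). Asymptotics for exponential functionals of random walks. \textsl{Stochastic Process. Appl.} \textbf{165}, 1--42.

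\end{thebibliography}
\end{document}
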